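\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\KL}{\mathscr{KL}}
\newcommand{\Net}{\mathscr{N}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}
\title{The Exact Range of the ISS Small-Gain Theorem for General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the small-gain condition of Dashkovskiy, R\"uffer and Wirth gives input-to-state stability (ISS) independently of the number of subsystems, which may be infinite. The condition is imposed on finite subnetworks only, with margin $\Id+\alpha$. For any given bound on the couplings, it yields a common ISS estimate if and only if the finite feed-forward cascades obeying this bound are uniformly stable with the conjugate margin $\Id+\alpha^{-1}$. These cascades also determine the optimal gain. We evaluate the criterion in three cases. The finite theorem extends to a directed graph exactly when its paths have bounded length. For linearly bounded gains the criterion says that loop gain plus cascade gain is less than one. For mean-field networks it is an Osgood condition.
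\end{abstract}

\paragraph{Keywords} Input-to-state stability -- small-gain condition -- infinite networks -- cascades -- size-independent estimates

\paragraph{MSC-classification:} 93D25 (Primary) 93A15, 93C10, 47H07 (Secondary)

\section{Introduction}

Small-gain theorems deduce the stability of a network from estimates on its components. For nonlinear components such estimates are usually expressed through input-to-state stability \cite{Son89}, and the case of two subsystems goes back to \cite{JTP94}.

In \cite[Theorem 4]{DRW} Dashkovskiy, R\"uffer and Wirth treat $n$ subsystems with gain operator $\Gamma_i(s)=\sum_j\gamma_{ij}(s_j)$. They prove that the network is ISS if, for some $\alpha\in\K_\infty$,
\begin{equation}\label{eq:drw}
 (\Gamma\circ D)(s)\not\geq s\quad\text{for all } s\geq0,\ s\neq0,\qquad D=\Id+\alpha .
\end{equation}
A Lyapunov version is given in \cite{DRW10}. The gain obtained in \cite{DRW} is an $n$-fold composition, and in general it deteriorates as the network grows. For infinite networks \eqref{eq:drw} is not sufficient, even with linear gains \cite{DMSW}.

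Later results for infinite networks therefore use other hypotheses. In \cite{DP} all gains are smaller than the identity, and in \cite{KMSNZ} the gains are linear and the spectral radius is less than one. The general nonlinear theorem is due to Mironchenko, Kawan and Gl\"uck \cite{MKG}. It assumes the \emph{monotone limit property}, a statement on the long-time behavior of $s^{k+1}\leq\Gamma(s^k)+v$. For finite networks they show that this property is equivalent to the strong small-gain condition.

In \cite{KMZ} a Lyapunov function is constructed for gains of maximum type when the iteration of an enlarged gain operator is uniformly asymptotically stable. Kawan \cite{Kaw} studies uniform versions of \eqref{eq:drw} for networks with finite in-degrees. He obtains characterizations for finite, max-type and homogeneous subadditive operators, and results on the finite subnetworks in general. For infinite matrices in max algebra, M\"uller and Peperko \cite{MP} show that the spectral radius is the larger of two numbers, one determined by cycles and one by simple paths. Their proof erases the cycles of a single walk. With sums of nonlinear gains there is no single walk to work with.

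In this paper we keep \eqref{eq:drw}, require it only for finitely supported $s$, and identify exactly what has to be added to it. Let $a_{ij}$ be bounds for the gains $\gamma_{ij}$, $i\ne j$. We show that for every vector $w$ the subsystems can be put in an order $\prec$ such that
\[
 \Gamma_i(w)\leq D^{-1}(w_i)+\sum_{j\prec i}a_{ij}(w_j)\qquad\text{for all } i .
\]
At each point, then, the network is dominated by a cascade. The order changes along a trajectory, and we control this by a counting argument. As a result, the networks satisfying the small-gain condition have a common ISS estimate if and only if the corresponding finite cascades are uniformly stable. If there are finitely many subsystems, the latter is automatic, and the theorem of \cite{DRW} follows. We need neither finite in-degrees nor equicontinuity of the gains.

Section~\ref{sec:problem} fixes the setting. Section~\ref{sec:main} contains the theorem, its converse and the case of linearly bounded gains. In Section~\ref{sec:interp} the cascade condition is interpreted in terms of graphs and of spectral radii. Mean-field networks are treated in Section~\ref{sec:mf}, and Section~\ref{sec:concl} concludes.

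\section{Problem description}\label{sec:problem}

\paragraph{Notation}
Let $I$ be a finite or countable set. We write $\ell^p_+$ for the nonnegative vectors in $\ell^p(I)$, ordered componentwise, $|s|$ for the supremum norm and $\one$ for the vector of ones. For $J\subset I$ the vector $s_J$ equals $s$ on $J$ and zero elsewhere. Scalar functions act on vectors componentwise.

The class $\K$ consists of the continuous, strictly increasing functions on $\R_+$ that vanish at zero, and $\K_\infty$ of its unbounded members. We write $\beta\in\KL$ if $\beta(\cdot,t)\in\K$ for all $t$ and $\beta(r,\cdot)$ is nonincreasing with limit zero for all $r$. A \emph{gain} is a continuous nondecreasing function on $\R_+$ that vanishes at zero.

\paragraph{Problem statement}
We study networks
\begin{equation}\label{eq:net}
 \dot x_i=f_i(x,u),\qquad x_i\in\R^{N_i},\quad i\in I,
\end{equation}
on the space of states with $|x|:=\sup_i|x_i|<\infty$, with essentially bounded inputs $u$. As usual we assume well-posedness: maximal solutions exist and are unique, they are Bochner integrals of their derivatives, and bounded ones are global. This holds for the finite Lipschitz networks of \cite{DRW}.

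Put $x[t_0,t]:=(\sup_{t_0\leq\tau\leq t}|x_i(\tau)|)_{i\in I}$. We assume that along all solutions, for $0\leq t_0\leq t$,
\begin{equation}\label{eq:sub}
 |x_i(t)|\leq\beta(|x_i(t_0)|,t-t_0)+\Gamma_i(x[t_0,t])+\gamma(\|u\|_\infty).
\end{equation}
Here $\beta\in\KL$, $\gamma\in\K$, and $\Gamma:\ell^\infty_+\to\ell^\infty_+$ is monotone with $\Gamma(0)=0$. By time invariance, \eqref{eq:sub} holds if the subsystems are ISS with gain operator $\Gamma$ and common $\beta,\gamma$.

A \emph{coupling bound} is a family $a=(a_{ij})$ of gains with $a_{ii}=0$ and
\[
 \sum_j a_{ij}\leq\kappa\quad\text{for all } i\text{ and some }\kappa\in\K_\infty .
\]
The operator $\Gamma$ \emph{obeys} $a$ if
\begin{equation}\label{eq:bound}
 \Gamma_i(s)\leq\Gamma_i(s_J)+\sum_{j\notin J}a_{ij}(s_j)\qquad\text{whenever } i\in J\subset I .
\end{equation}
The main example is $\Gamma_i(s)=\sum_j\gamma_{ij}(s_j)$ with gains $\gamma_{ij}\leq a_{ij}$ for $j\neq i$. The sum may also be replaced by a supremum. Unlike \cite{DRW}, we allow self-gains $\gamma_{ii}$.

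\begin{definition}
Let $\alpha\in\K_\infty$ and $D=\Id+\alpha$. The operator $\Gamma$ satisfies the \emph{loop condition} if for every finitely supported $s\geq0$, $s\neq0$, there is an index $i$ with
\begin{equation}\label{eq:loop}
 s_i>0\quad\text{and}\quad\Gamma_i(D(s))\leq s_i .
\end{equation}
By $\Net(a,\alpha,\beta,\gamma)$ we denote the class of all networks, indexed by subsets of $I$, that satisfy \eqref{eq:sub}, \eqref{eq:bound} and the loop condition.
\end{definition}

The loop condition holds if every finite subnetwork satisfies \eqref{eq:drw} with the same $\alpha$. We ask when the networks in $\Net(a,\alpha,\beta,\gamma)$ have a common ISS estimate, and what its best gain is.

\paragraph{Additional preliminaries}
The \emph{conjugate margin} is $D^*:=\Id+\alpha^{-1}$. If $r=y+\alpha(y)$, then $D^{-1}(r)=y$ and $D^*(\alpha(y))=r$. Hence
\begin{equation}\label{eq:conj}
 D^{-1}+(D^*)^{-1}=\Id .
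\end{equation}
Both inverses are increasing, so both are $1$-Lipschitz.

A \emph{cascade} is a finite set $J\subset I$ with a total order $\prec$. For $R>0$ and $v\geq0$ define, for $i\in J$,
\begin{equation}\label{eq:casc}
 c_i^0=R,\qquad c_i^{m+1}=\min\Big\{R,\ D^*\Big(v+\sum_{j\prec i}a_{ij}(c_j^m)\Big)\Big\}.
\end{equation}
Let $C_m(R,v)$ be the supremum of $c_i^m$ over all cascades and all $i\in J$. It is nonincreasing in $m$ and nondecreasing in $R$ and $v$.

The bound $c_i^m\leq C_m(R,v)$ remains true for an infinite ordered set $J$. Indeed, exhaust $J$ by finite sets. By induction on $m$, continuity and monotone convergence, the corresponding values increase to $c_i^m$.

\begin{definition}
The pair $(a,\alpha)$ satisfies the \emph{cascade condition with gain} $\phi\in\K_\infty$ if
\begin{equation}\label{eq:C}
 \lim_{m\to\infty}C_m(R,v)\leq\phi(v)\qquad\text{for all } R>0,\ v\geq0 .
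\end{equation}
\end{definition}

This condition involves no feedback. It is a form of string stability, in the spirit of \cite{SH}.

\section{Main results}\label{sec:main}

We first treat arbitrary nonlinear gains and prove that the cascade condition is sufficient and necessary. In Subsection~\ref{sec:lin} we reduce it to a single inequality when the coupling bound is linear.

\subsection{Nonlinear gains}

\begin{theorem}[small-gain theorem for networks of any size]\label{thm:main}
Let $(a,\alpha)$ satisfy the cascade condition with gain $\phi$, and let $\beta\in\KL$, $\gamma\in\K$, $\theta>0$. Then there is $\tilde\beta\in\KL$ such that all solutions of all networks in $\Net(a,\alpha,\beta,\gamma)$ are global and satisfy
\begin{equation}\label{eq:iss}
 |x(t)|\leq\tilde\beta(|x(0)|,t)+\phi\big((1+\theta)\gamma(\|u\|_\infty)\big),\qquad t\geq0 .
\end{equation}
\end{theorem}

The proof rests on two lemmas. In both, $\Gamma$ obeys $a$ and satisfies the loop condition, and we write $I$ for the index set of the network. The first lemma refines the successive removal of components in \cite[Lemma 6]{DRW}. The construction is analogous to the smallest-last ordering of a graph \cite{MB}.

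\begin{lemma}\label{lem:order}
For every $w\in\ell^\infty_+$ there is a total order $\prec$ on $I$ with
\begin{equation}\label{eq:order}
 \Gamma_i(w)\leq D^{-1}(w_i)+\sum_{j\prec i}a_{ij}(w_j),\qquad i\in I .
\end{equation}
In particular, if $w\leq\Gamma(w)+z$ with $z\geq0$, then
\begin{equation}\label{eq:tri}
 w_i\leq D^*\Big(z_i+\sum_{j\prec i}a_{ij}(w_j)\Big),\qquad i\in I .
\end{equation}
\end{lemma}

\begin{proof}
Every finite nonempty $J\subset I$ contains an index $i$ with $\Gamma_i(w_J)\leq D^{-1}(w_i)$. This is trivial if $w_J=0$, and otherwise it is \eqref{eq:loop} for $s=D^{-1}(w_J)$. Given a finite set $F$, remove such an index from $F$, then one from the remaining set, and so on. Let $\prec_F$ be the order of removal. Applying \eqref{eq:bound} with the set from which $i$ was removed gives
\begin{equation}\label{eq:orderF}
 \Gamma_i(w)\leq D^{-1}(w_i)+\sum_{j\in F,\ j\prec_F i}a_{ij}(w_j)+\sum_{j\notin F}a_{ij}(w_j),\qquad i\in F .
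\end{equation}
If $I$ is finite, take $F=I$. Otherwise exhaust $I$ by finite sets. Along a diagonal subsequence the relative order of each pair of indices is eventually constant, and this defines a total order $\prec$. Since $\sum_ja_{ij}(w_j)\leq\kappa(|w|)$, dominated convergence turns \eqref{eq:orderF} into \eqref{eq:order}. Finally, \eqref{eq:tri} follows from \eqref{eq:order} and \eqref{eq:conj}.
\end{proof}

The order depends on $w$, so we cannot compare a whole trajectory with one cascade. Instead we show that every subsystem has a time at which its relevant predecessors are almost stationary. This time depends on the subsystem.

\begin{lemma}\label{lem:count}
Let $R\one\geq w^0\geq w^1\geq\dots\geq0$ and $w^{k+1}\leq\Gamma(w^k)+v\one$ for all $k$. Then for all $\delta>0$ and $m\geq1$,
\[
 |w^K|\leq C_m(R,v+2\delta)\qquad\text{whenever}\qquad
 K\geq K_m(R,\delta):=\frac R\delta\sum_{l=0}^{m-1}\Big(\frac{\kappa(R)}{\delta}\Big)^{l}.
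\]
\end{lemma}

\begin{proof}
Put $\Delta^k=w^k-w^{k+1}\geq0$, so that $w^k\leq\Gamma(w^k)+v\one+\Delta^k$. Let $\prec_k$ be the order of Lemma~\ref{lem:order} for $w^k$. Then
\begin{equation}\label{eq:trik}
 w_i^k\leq D^*\Big(v+\Delta_i^k+\sum_{j\prec_k i}a_{ij}(w_j^k)\Big).
\end{equation}
Define exceptional sets by $B_0^k=\emptyset$ and
\[
 B_{l+1}^k=\Big\{i:\ \Delta_i^k>\delta\ \text{ or }\ \sum_{j\in B_l^k}a_{ij}(R)>\delta\Big\}.
\]

Fix $k$, and let $c^l$ be given by \eqref{eq:casc} for the order $\prec_k$ and the input $v+2\delta$. We claim that $w_i^k\leq c_i^l$ for $i\notin B_l^k$. This is clear for $l=0$. If it holds for $l$ and $i\notin B_{l+1}^k$, then $\Delta_i^k\leq\delta$ and
\[
 \sum_{j\prec_k i}a_{ij}(w_j^k)\leq\sum_{j\prec_k i}a_{ij}(c_j^l)+\sum_{j\in B_l^k}a_{ij}(R)\leq\sum_{j\prec_k i}a_{ij}(c_j^l)+\delta .
\]
Together with \eqref{eq:trik} and $w_i^k\leq R$ this gives $w_i^k\leq c_i^{l+1}$, and the claim follows.

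Next we count the exceptional times. Let $n_l=\sup_i\#\{k:i\in B_l^k\}$, so that $n_0=0$. Since $\sum_k\Delta_i^k\leq R$, there are at most $R/\delta$ times $k$ with $\Delta_i^k>\delta$. Moreover,
\[
 \sum_k\sum_{j\in B_l^k}a_{ij}(R)=\sum_ja_{ij}(R)\,\#\{k:j\in B_l^k\}\leq\kappa(R)\,n_l ,
\]
so the inner sum on the left exceeds $\delta$ for at most $\kappa(R)n_l/\delta$ times $k$. Thus $n_{l+1}\leq(R+\kappa(R)n_l)/\delta$, and $n_m\leq K_m(R,\delta)$.

If $K\geq K_m(R,\delta)$, then for each $i$ one of the $K+1$ times $k\in\{0,\dots,K\}$ satisfies $i\notin B_m^k$. For this time, $w_i^K\leq w_i^k\leq C_m(R,v+2\delta)$.
\end{proof}

We can now prove the theorem, first bounding the solutions and then showing uniform convergence. Restarting \eqref{eq:sub} and passing to suprema over tails is standard, see \cite{JTP94,DRW,MKG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a solution of a network in the class with $|x(0)|\leq r$. Put $b=\beta(r,0)$ and $v=\gamma(\|u\|_\infty)$.

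\emph{Global existence:} For $T$ in the interval of existence, the vector $w=x[0,T]$ is bounded, and $w\leq\Gamma(w)+(b+v)\one$ by \eqref{eq:sub}. Apply Lemma~\ref{lem:count} to the constant sequence $w^k=w$, and let $m\to\infty$ and then $\delta\to0$. We obtain
\begin{equation}\label{eq:ugs}
 |x(t)|\leq\phi(b+v)
\end{equation}
on the interval of existence. Hence the solution is global.

\emph{Uniform convergence:} Let $r>0$ and $V=b/\theta$. If $v\geq V$, then \eqref{eq:ugs} already gives $|x(t)|\leq\phi((1+\theta)v)$. So let $v<V$ and put $R=\phi(b+V)$.

Given $\epsilon>0$, choose $\delta>0$ such that $\phi(y+4\delta)\leq\phi(y)+\epsilon/2$ for all $y\in[0,V]$. By \eqref{eq:C} there is $m\geq1$ with $C_m(R,l\delta)\leq\phi(l\delta)+\epsilon/2$ for the finitely many integers $0\leq l\leq V/\delta+4$. One of these satisfies $v+3\delta\leq l\delta\leq v+4\delta$, and therefore
\[
 C_m(R,v+3\delta)\leq\phi(v)+\epsilon .
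\]
Choose $\tau>0$ with $\beta(R,\tau)\leq\delta$, and put $w_i^k=\sup_{t\geq k\tau}|x_i(t)|$. These vectors decrease with $k$ and are bounded by $R\one$. From \eqref{eq:sub} with $t_0=k\tau$ we get $w^{k+1}\leq\Gamma(w^k)+(v+\delta)\one$. Lemma~\ref{lem:count} now yields
\begin{equation}\label{eq:time}
 |x(t)|\leq\phi(v)+\epsilon\qquad\text{for all } t\geq\lceil K_m(R,\delta)\rceil\,\tau .
\end{equation}
This time does not depend on the network, the solution or the input.

\emph{The $\KL$ bound:} Let $\omega(r,t)$ be the supremum of the positive part of
\[
 |x(t')|-\phi\big((1+\theta)\gamma(\|u\|_\infty)\big)
\]
over all networks in the class, all inputs, all $|x(0)|\leq r$ and all $t'\geq t$. It is nondecreasing in $r$ and nonincreasing in $t$. By \eqref{eq:ugs} it is at most $\phi((1+1/\theta)\beta(r,0))$, and by \eqref{eq:time} it tends to zero as $t\to\infty$. Hence
\[
 \tilde\beta(r,t)=\int_1^2\omega(\sigma r,t)\,d\sigma+re^{-t}
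\]
is of class $\KL$ and dominates $\omega$. This proves \eqref{eq:iss}.
\end{proof}

\begin{remark}\label{rem:unif}
The proof uses $a$ only through $\kappa$ and upper bounds for $C_m$. Coupling bounds that share these data therefore share $\tilde\beta$.
\end{remark}

\subsection{Necessity of the cascade condition}

The next theorem shows that \eqref{eq:C} cannot be weakened for any pair $(a,\alpha)$. It also shows that the gain in \eqref{eq:iss} is optimal up to the arbitrarily small $\theta$.

\begin{theorem}[converse]\label{thm:conv}
Let $\beta(r,t)=re^{-t}$, $\tilde\beta\in\KL$ and $\phi\in\K_\infty$. Suppose that all networks in $\Net(a,\alpha,\beta,\Id)$ satisfy
\begin{equation}\label{eq:common}
 |x(t)|\leq\tilde\beta(|x(0)|,t)+\phi(\|u\|_\infty).
\end{equation}
Then $(a,\alpha)$ satisfies the cascade condition with gain $\phi$. It is enough to assume \eqref{eq:common} for finite, globally Lipschitz networks of scalar subsystems whose gain operator is a sum and satisfies \eqref{eq:drw}.
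\end{theorem}

\begin{proof}
Fix $R,\delta>0$, $v\geq0$ and a cascade $(J,\prec)$, with $c^m$ as in \eqref{eq:casc}. Choose Lipschitz gains $g_{ij}\leq a_{ij}$ with $g_{ij}\geq a_{ij}-\delta/\#J$ on $[0,R]$. For example, $g_{ij}(r)=\min_{0\leq y\leq r}(a_{ij}(y)+\Lambda(r-y))$ with large $\Lambda$ will do. With $\eta=\delta/(R+\delta)$ consider
\[
 \dot x_i=-x_i+(1-\eta)D^{-1}(|x_i|)+\sum_{j\prec i}g_{ij}(|x_j|)+u,\qquad i\in J .
\]
This network is globally Lipschitz. By variation of constants it satisfies \eqref{eq:sub} with $\gamma=\Id$ and
\[
 \Gamma_i(s)=(1-\eta)D^{-1}(s_i)+\sum_{j\prec i}g_{ij}(s_j).
\]
If $i$ is the first element of the support of $s$, then $\Gamma_i(D(s))=(1-\eta)s_i<s_i$. Thus \eqref{eq:drw} holds, and the network belongs to the class.

Take $x(0)=(R+\delta)\one$ and $u\equiv v+3\delta$, and put $h=\log(1+\delta/R)$. We have $\dot x_i\geq-x_i$. So the solution is positive, and for $0\leq c\leq R$,
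\begin{equation}\label{eq:hold}
 x_i(t)\geq c+\delta\quad\Longrightarrow\quad x_i\geq c\ \text{ on }[t,t+h].
\end{equation}
We claim that $x_i\geq c_i^m$ on $[0,(m+1)h]$ for all $i$ and $m$. For $m=0$ this follows from \eqref{eq:hold}. Assume it for $m$, fix $i$, and put
\[
 y=v+\sum_{j\prec i}a_{ij}(c_j^m),\qquad c=c_i^{m+1}\leq D^*(y).
\]
At any time in $[0,(m+1)h]$ at which $x_i\leq c+\delta$, we have $(D^*)^{-1}(x_i)\leq y+\delta$ and $\eta D^{-1}(x_i)\leq\delta$. By \eqref{eq:conj}, at such a time
\[
 \dot x_i\geq-(y+\delta)-\delta+(y-v-\delta)+(v+3\delta)=0 .
\]
Since $x_i(0)\geq c+\delta$, it follows that $x_i\geq c+\delta$ on $[0,(m+1)h]$. Now \eqref{eq:hold} proves the claim for $m+1$.

Evaluating \eqref{eq:common} at $t=mh$ and taking the supremum over all cascades gives
\[
 C_m(R,v)\leq\tilde\beta(R+\delta,mh)+\phi(v+3\delta).
\]
Let $m\to\infty$ and then $\delta\to0$.
\end{proof}

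\subsection{Linearly bounded gains}\label{sec:lin}

Suppose now that $D(r)=r/\mu$ with $0<\mu<1$, and that the coupling bound is linear, $a_{ij}(r)=A_{ij}r$. The operator $\Gamma$ may still be nonlinear. We call $\mu$ the \emph{loop gain}. The conjugate margin is multiplication by $q:=1/(1-\mu)$.

The argument works in every $\ell^p$. Fix $1\leq p\leq\infty$, write $\|\cdot\|$ for the $\ell^p$ norm and the induced operator norm, and assume $\|A\|<\infty$. For an ordered subset $(J,\prec)$ of $I$, let $A_\prec$ retain the entries $A_{ij}$ with $i,j\in J$ and $j\prec i$, the others being zero. Put $\nu_m=\sup\|A_\prec^m\|$, where the supremum is over all cascades. By monotone convergence this also bounds $\|A_\prec^m\|$ for infinite $J$. The sequence $\nu_m$ is submultiplicative, and we define the \emph{cascade gain} by
\[
 \nu(A):=\lim_{m\to\infty}\nu_m^{1/m}=\inf_{m\geq1}\nu_m^{1/m}.
\]

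We consider networks that are well-posed on the space of states with $\|x\|:=\|(|x_i|)_i\|<\infty$, and replace \eqref{eq:sub} by
\begin{equation}\label{eq:sublin}
 |x_i(t)|\leq Me^{-\lambda(t-t_0)}|x_i(t_0)|+\Gamma_i(x[t_0,t])+v_i .
\end{equation}
Here $M\geq1$ and $\lambda>0$, and $v\in\ell^p_+$ measures the input, for instance $v_i=\|u_i\|_\infty$.

\begin{theorem}\label{thm:lin}
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{eq:munu}
 \mu+\nu(A)<1 .
\end{equation}
Choose $m\geq1$ with $q^m\nu_m\leq1/4$, and put
\[
 Q=q\sum_{l=0}^{m-1}(qA)^l,\qquad H=\|Q\|,\qquad T_0=\lceil8H\rceil\,\lambda^{-1}\log(8MH).
\]
Then every network satisfying \eqref{eq:sublin}, \eqref{eq:bound} and the loop condition has global solutions, and
\[
 \|x(t)\|\leq4H\big(M\,2^{-t/T_0}\|x(0)\|+\|v\|\big).
\]
\item[(ii)] If $\mu+\nu(A)\geq1$, there is a linear network on $I$ satisfying \eqref{eq:sublin}, \eqref{eq:bound} and the loop condition that is not ISS in $\ell^p$.
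\end{enumerate}
\end{theorem}

\begin{proof}
(i) Such an $m$ exists because $q\nu(A)<1$. Let $w,z\in\ell^p_+$ satisfy $w\leq\Gamma(w)+z$. By \eqref{eq:tri}, $w\leq qz+qA_\prec w$ for some order. Iterating this $m$ times gives
\begin{equation}\label{eq:Q}
 w\leq Qz+(qA_\prec)^mw ,
\end{equation}
and in particular $\|w\|\leq2H\|z\|$.

Fix $T$ in the interval of existence. The vector $x[0,T]$ lies in $\ell^p_+$ by Minkowski's inequality, since its entries are at most $|x_i(0)|+\int_0^T|\dot x_i|$. Put $W(t)=\|x[t,T]\|$. From \eqref{eq:sublin} and \eqref{eq:Q} we get
\[
 W(0)\leq2H(M\|x(0)\|+\|v\|),
\]
so the solution is global.

Let $K=\lceil8H\rceil$ and $\tau=T_0/K$, so that $MHe^{-\lambda\tau}=1/8$. For $t_0+T_0\leq T$ put $w^k=x[t_0+k\tau,T]$, $0\leq k\leq K$, and $z=Me^{-\lambda\tau}w^0+v$. Then $w^{k+1}\leq\Gamma(w^k)+z$. We apply \eqref{eq:Q} to $w^k$, with $z+w^k-w^{k+1}$ in place of $z$. For suitable orders $\prec_k$ this gives
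\[
 w^K\leq w^k\leq Q(z+w^k-w^{k+1})+(qA_{\prec_k})^mw^0,\qquad0\leq k<K .
\]
When we average over $k$, the differences telescope. Hence
\[
 W(t_0+T_0)\leq H\|z\|+\Big(\frac HK+\frac14\Big)W(t_0)\leq H\|v\|+\frac12W(t_0).
\]
With $j=\lfloor T/T_0\rfloor$ we conclude that $\|x(T)\|\leq W(jT_0)\leq2^{-j}W(0)+2H\|v\|$. This implies the asserted estimate.

(ii) Write $\nu=\nu(A)\geq1-\mu>0$. We first show that deleting an index $e$ does not change $\nu$. Let primes refer to $I\setminus\{e\}$. A path that is increasing for $\prec$ visits $e$ at most once, so its edges at $e$ are among two consecutive ones. For $m\geq2$ we therefore have, entrywise,
\[
 A_\prec^m\leq\sum_{l=0}^{m-2}(A'_\prec)^lA^2(A'_\prec)^{m-2-l},
 \qquad\text{so}\qquad
 \nu_m\leq\|A\|^2\sum_{l=0}^{m-2}\nu'_l\,\nu'_{m-2-l},
\]
where $\nu_0'=1$. Thus $\nu\leq\nu'$, and the reverse inequality is trivial.

It follows that $\nu$ is unchanged by deleting finitely many indices. So we can successively choose pairwise disjoint cascades whose matrices $B_1,B_2,\dots$ satisfy $\|B_m^m\|\geq\nu^m/2$. Let $B\leq A$ be their direct sum, extended by zero, and consider
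\[
 \dot x=-(1-\mu)x+Bx+u .
\]
This network satisfies \eqref{eq:sublin} with $M=\lambda=1$ and $\Gamma=\mu\Id+B$. The loop condition holds because the blocks are triangular.

As $B\geq0$, we have $\|e^{tB}\|\geq t^m\|B^m\|/m!$. At $t=m/\nu$ this gives
\[
 \|e^{-(1-\mu)t}e^{tB}\|\geq\frac{e^{-m}m^m}{2\,m!}\geq\frac1{2e\sqrt m}.
\]
ISS would force the norm of this semigroup to tend to zero, and hence to decay exponentially. So the network is not ISS.
\end{proof}

Part (ii) uses self-gains. The following example shows that the threshold in \eqref{eq:munu} is sharp also under the convention $\gamma_{ii}\equiv0$ of \cite{DRW}.

\begin{example}\label{ex:zero}
Let $p=\infty$ and $1-\mu<\nu<1$. Let $\chi$ vanish on $[0,(1-\nu)/\mu]$, equal $1$ on $[1,\infty)$, and be affine in between. For $k\in\mathbb Z$ consider
\[
 \dot x_k=-x_k+\nu x_{k-1}+(1-\nu)\min\{|y_k|,1\}+u,\qquad
 \dot y_k=-y_k+\chi(|x_k|).
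\]
A coupling bound has weight $\nu$ on the edges $x_{k-1}\to x_k$ and weight $1$ on both edges between $x_k$ and $y_k$. A simple path can use the latter only as its first or last edge. Hence $\nu(A)=\nu$.

Suppose that $s\neq0$ has finite support and $s\leq\Gamma(s/\mu)$. Let $k$ be the least index with $(s_{x_k},s_{y_k})\neq0$. Then $s_{x_k}\leq1-\nu$, which gives $s_{y_k}=0$ and then $s_{x_k}=0$. This is a contradiction, so every finite subnetwork satisfies \eqref{eq:drw}. Nevertheless $x_k=y_k=1$ is an equilibrium for $u=0$.
\end{example}

\section{Interpretation of the cascade condition}\label{sec:interp}

We now relate the results to earlier ones and describe the cascade condition in terms of the interconnection graph and of the spectral radius.

\subsection{Connections to known results}

Consider a finite network as in \cite[Theorem 4]{DRW}, where $\beta_i$ and $\alpha_i$ may depend on $i$. Put $\beta=\max_i\beta_i$, $\alpha=\min_i\alpha_i$ and $a_{ij}=\gamma_{ij}$. Then the loop condition holds. The cascade condition is automatic by Corollary~\ref{cor:graph} below, so that theorem is a special case of Theorem~\ref{thm:main}.

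Lemma~\ref{lem:count} shows that the loop and cascade conditions together imply the monotone limit property. Once this is known, ISS of a single network with sum-type gains also follows from \cite{MKG}. The contribution here is the derivation of that property from conditions on finite subnetworks, together with the uniform estimate, the optimal gain and the converse. In particular, the results below say for which infinite networks the passage from \eqref{eq:drw} to the monotone limit property, proved in \cite{MKG} for finite ones, remains valid.

\subsection{Graph theoretical interpretation}

Let $G$ be a directed graph on $I$. A \emph{network on $G$} is one that satisfies \eqref{eq:sub} and obeys a coupling bound with $a_{ij}=0$ unless $j\to i$ is an edge. Let $L\leq\infty$ be the supremum of the numbers of vertices of the simple directed paths in $G$. Define
\[
 \phi_0=0,\qquad\phi_{l+1}(v)=D^*\big(v+\kappa(\phi_l(v))\big).
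\]

\begin{corollary}\label{cor:graph}
\begin{enumerate}
\item[(i)] If $L<\infty$, every network on $G$ that satisfies the loop condition is ISS. The estimate \eqref{eq:iss} holds with $\phi=\phi_L$ and with $\tilde\beta$ depending only on $\beta,\alpha,\kappa,L,\theta$.
\item[(ii)] If $L=\infty$, there is a linear network on $G$ without self-gains that satisfies \eqref{eq:drw} on all of $\ell^\infty_+$, for every $\alpha$, and is not ISS.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) In a cascade, let $l(i)\leq L$ be the largest number of vertices of an increasing path in $G$ that ends at $i$. If $j\prec i$ and $a_{ij}\neq0$, then $l(j)<l(i)$. The functions $\phi_l$ increase with $l$, so induction on $l(i)$ gives $c_i^m\leq\phi_{l(i)}(v)$ for $m\geq l(i)$. Hence $C_L(R,v)\leq\phi_L(v)$. Now apply Theorem~\ref{thm:main} and Remark~\ref{rem:unif}.

(ii) Deleting $k$ vertices cuts a path into at most $k+1$ pieces. So $G$ contains pairwise disjoint paths $P_1,P_2,\dots$, where $P_m$ has $m$ vertices. Put $\dot x_i=-x_i+2x_j+u$ if $j\to i$ is an edge of one of these paths, and $\dot x_i=-x_i+u$ for all other $i$.

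The support of any $s\neq0$ contains a vertex with no predecessor, along these paths, in the support. There $\Gamma_i(D(s))=0<s_i$, so \eqref{eq:drw} holds. For $x(0)=0$ and $u\equiv1$ the last state of $P_m$ tends to $2^m-1$. Thus the solution is unbounded.
\end{proof}

So the theorem of \cite{DRW} holds on $G$ precisely when $L<\infty$. For finite networks, the $n$-fold composition in \cite[Lemma 6]{DRW} is replaced by an $L$-fold one. A hub with any number of bidirectional spokes has $L\leq3$, for example. By Theorem~\ref{thm:conv}, applied to a path with $a_{k+1,k}=\kappa$, the gain $\phi_L$ cannot be improved.

In Theorem~\ref{thm:lin} we may take $m=L$. For fixed $\mu,M,\lambda$ and a fixed bound on $\|A\|$, the time needed to reach a given fraction of the initial norm is then $e^{O(L)}$ when the input is zero. Although a cascade has depth at most $L$, this exponential dependence cannot be avoided.

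\begin{example}
Let $G$ be the complete binary tree of depth $d\geq1$ with edges in both directions. It has $n=2^{d+1}-1$ vertices, and $L=2d+1$. A depth-first tour $i_0,\dots,i_{2n-2}$ uses each directed edge once and visits each vertex at most three times. Put $b_k=1$, $1/20$ or $1/400$ according to whether step $k$ is the first, second or third visit to $i_k$.

Let $\chi$ vanish on $[0,1/4]$, equal $1$ on $[1/2,\infty)$, and be affine in between. Define
\[
 \gamma_{i_ki_{k-1}}(r)=b_k\,\chi(r/b_{k-1}),\qquad
 \dot x_i=-x_i+\sum_j\gamma_{ij}(|x_j|)+u .
\]
All gains are bounded by $800r$, so the row sums are bounded by $2400r$ for every $d$.

Condition \eqref{eq:drw} holds with $D=2\Id$. Indeed, suppose that $0\neq s\leq\Gamma(2s)$, and let $k$ be least with $\chi(2s_{i_{k-1}}/b_{k-1})>0$. Then $s_{i_{k-1}}>b_{k-1}/8$. But only later visits to $i_{k-1}$ contribute to $\Gamma_{i_{k-1}}(2s)$. Hence $s_{i_{k-1}}\leq b_{k-1}(1/20+1/400)$, a contradiction.

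Take $x(0)=\one$ and $u=0$. We claim that $x_{i_k}\geq b_k/2$ on $[0,(k+1)\log2]$. For $k=0$ this follows from $\dot x_i\geq-x_i$. If it holds for $k-1$, then $\dot x_{i_k}\geq-x_{i_k}+b_k$ on $[0,k\log2]$. So $x_{i_k}\geq b_k$ on that interval, and $x_{i_k}\geq b_k/2$ for a further time $\log2$. Therefore $|x(t)|\geq1/800$ up to time $(2n-1)\log2$, which is of order $2^{L/2}$.
\end{example}

\subsection{Algebraic interpretation}

Let $\Gamma$ be a nonnegative matrix that is bounded on $\ell^p$ and on $\ell^\infty$, with off-diagonal part $A$. Let $\rho(\Gamma)$ be its spectral radius on $\ell^p$, and let $\mu(\Gamma)$ be the supremum of the spectral radii of its finite principal submatrices. Then
\begin{equation}\label{eq:spec}
 \max\{\mu(\Gamma),\nu(A)\}\leq\rho(\Gamma)\leq\mu(\Gamma)+\nu(A).
\end{equation}
The first inequality follows from monotonicity. For the second, by scaling it suffices to show that $\mu(\Gamma)+\nu(A)<1$ implies $\rho(\Gamma)<1$. By Perron--Frobenius theory the loop condition holds for every $\mu>\mu(\Gamma)$. So $\dot x=-x+\Gamma x$ is exponentially stable by Theorem~\ref{thm:lin}. Since $\rho(\Gamma)$ belongs to the spectrum of the positive operator $\Gamma$, it is less than one.

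This is the counterpart for sums of the max-algebra formula \cite[Theorem 3.1]{MP}, in which the spectral radius equals the maximum of the cycle and path quantities. For sums the upper bound is attained, for instance by $\mu\Id+\nu S$ with the shift $S$ on $\mathbb Z$. By \eqref{eq:spec}, condition \eqref{eq:munu} loses at most a factor two for any individual matrix.

The cascade gain is often easy to bound, because increasing paths do not backtrack. Suppose that the underlying undirected graph has degrees at most $d$, and that $A_{ij}\leq c$. Then the row and column sums of $A_\prec^m$ are at most $d(d-1)^{m-1}c^m$, so $\nu(A)\leq(d-1)c$ for every $p$. Thus a bidirectional string with nonlinear gains $\gamma_{i,i\pm1}(r)\leq cr$ and loop gain $\mu$ is ISS if $\mu+c<1$.

\section{Application to mean-field networks}\label{sec:mf}

Consider networks of $n$ subsystems with all-to-all couplings bounded by
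\begin{equation}\label{eq:mf}
 a_{ij}=\kappa/n,\qquad i\neq j,
\end{equation}
where $\kappa\in\K_\infty$ is fixed. Here $L=n$, so Corollary~\ref{cor:graph} gives no estimate that is uniform in $n$. Put $\psi=\kappa\circ D^*$.

\begin{corollary}\label{cor:mf}
The networks that obey \eqref{eq:mf} for some $n$ and satisfy the loop condition have a common ISS estimate, for every choice of $\beta$ and $\gamma$, if and only if
\begin{equation}\label{eq:osgood}
 \int_0^1\frac{dr}{\psi(r)}=\int_1^\infty\frac{dr}{\psi(r)}=\infty .
\end{equation}
In that case \eqref{eq:iss} holds with $\phi=D^*\circ Z$, where $Z\in\K_\infty$ is defined by $\int_v^{Z(v)}dr/\psi(r)=1$ for $v>0$. This is the least gain in the cascade condition.
\end{corollary}

\begin{proof}
Let $I$ be the disjoint union of blocks of sizes $n=1,2,\dots$, with \eqref{eq:mf} in each block and no coupling between blocks. By Theorems~\ref{thm:main} and \ref{thm:conv} it suffices to examine the cascade condition. We may consider one block at a time, and we number the elements of a cascade $1,2,\dots$ in increasing order.

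Assume \eqref{eq:osgood}, and let $v>0$. On $[0,1]$ define $S^0\equiv R$ and
\[
 z^m(\sigma)=v+\int_0^\sigma\kappa(S^m(\sigma'))\,d\sigma',\qquad S^{m+1}=\min\{R,D^*(z^m)\}.
\]
Each $S^m$ is nondecreasing, so left Riemann sums are bounded by the integrals. By induction, $c_k^m\leq S^m((k-1)/n)$. Hence $C_m(R,v)\leq S^m(1)$.

The functions $S^m$ decrease with $m$. The limit $z$ of $z^m$ is therefore absolutely continuous, with $z(0)=v$ and $z'\leq\psi(z)$ almost everywhere. This gives $z(1)\leq Z(v)$, and so $\lim_mC_m(R,v)\leq D^*(Z(v))$. The case $v=0$ follows by monotonicity in $v$.

Conversely, let the cascade condition hold with gain $\phi$. Fix $v>0$ and put $Y=(D^*)^{-1}(\phi(v))$. For given $n$ define
\begin{equation}\label{eq:euler}
 z_1=v,\qquad z_{k+1}=z_k+\psi(z_k)/n .
\end{equation}
If $R\geq D^*(z_n)$, the vector $(D^*(z_k))_{k\leq n}$ is a fixed point of the iteration \eqref{eq:casc} on the whole block, and it lies below $c^0$. It thus lies below every $c^m$, so $z_n\leq Y$. Now
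\[
 \frac{n-1}n=\sum_{k<n}\frac{z_{k+1}-z_k}{\psi(z_k)}
\]
is a Riemann sum for $1/\psi$ over $[v,z_n]\subset[v,Y]$, with mesh at most $\psi(Y)/n$. Letting $n\to\infty$ gives $\int_v^Ydr/\psi(r)\geq1$.

This holds for every $v>0$, and $Y\to0$ as $v\to0$. Hence both integrals in \eqref{eq:osgood} diverge, and $Y\geq Z(v)$.
\end{proof}

If $\alpha$ is linear, then \eqref{eq:osgood} is equivalent to the same condition for $\kappa$. In this case it is necessary even without self-gains. Indeed, for $u\equiv v$ the equilibrium of $\dot x_k=-x_k+\frac1n\sum_{j<k}\kappa(|x_j|)+u$ is given by \eqref{eq:euler} with $\kappa$ in place of $\psi$, and the same Riemann sum argument applies. For example, $\kappa(r)=cr\log(2+r)$ gives a size-independent estimate for every $c>0$, whereas $\kappa(r)=cr^b$ with $b\neq1$ does so for no $c>0$.

\section{Conclusions}\label{sec:concl}

The small-gain condition on finite subnetworks reduces the stability of a network to the stability of cascades, at the cost of the conjugate margin $\Id+\alpha^{-1}$. For every coupling bound this reduction is exact, and it gives the optimal gain.

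Exactness here refers to the class of networks with a given coupling bound and margin. An individual network may be ISS without satisfying both conditions. Also, the general converse uses self-gains. Without them we have proved sharpness for the graph criterion, for the threshold in \eqref{eq:munu}, and for the Osgood condition with linear $\alpha$. We have not determined the exact condition for each individual coupling bound in that smaller class.

\end{document}
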